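\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\MI}{\operatorname{I}}
\newcommand{\Hf}{\operatorname{H}^{\mathrm{fuzz}}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The entropy threshold of universal fuzzy extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Dodis, R. Ostrovsky, L. Reyzin and A. Smith defined \emph{fuzzy extractors}
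in order to turn noisy readings of a secret into a stable uniform key. This
requires the secret to have some \emph{fuzzy min-entropy}. B. Fuller, L. Reyzin
and A. Smith found that this condition need not suffice when the extractor does
not know the law of the secret.

We determine how much fuzzy min-entropy is needed, for $n$-bit secrets, a
fraction $\tau$ of errors, and a small probability of failure. The threshold is
$4\tau(1-\tau)\big(1-h\big(\frac1{4(1-\tau)}\big)\big)n$, where $h$ is the
binary entropy. Above it, one polynomial-time extractor is unconditionally
secure for all sources at once. Below it, no extractor obtains even one bit from
all sources. When the fuzzy min-entropy is measured at a relative radius larger
than $2\tau(1-\tau)$, any amount tending to infinity suffices, and for sublinear
amounts we compute the optimal key length.

The proofs rest on the \emph{variance profile} of a source, i.e., the least
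variance left by conditioning on an event of given probability, and on sources
with sparse random supports.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fuzzy extractors, keys from noisy secrets}
In \cite{DORS}, Y. Dodis, R. Ostrovsky, L. Reyzin and A. Smith formalized the
following task. A secret $w\in\Omega_n:=\{-1,1\}^n$, for instance a biometric
reading, is used to generate a key $K$ and a public helper string $P$. Later,
$K$ must be recovered from $P$ and a second reading $w'$, at Hamming distance
$d(w,w')\le t$ from the first. To an observer who sees only $P$, the key must
look uniform. A pair of algorithms achieving this is a \emph{fuzzy extractor};
see Section \ref{sec:def} for the definition. We put no computational
restriction on the observer.

A \emph{source} is a probability measure $\nu$ on $\Omega_n$, the law of the
secret. Anyone who guesses a point close to $w$ obtains the key. This led
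B. Fuller, L. Reyzin and A. Smith \cite{FRS} to the \emph{fuzzy min-entropy}
\[
\Hf_r(\nu):=-\log\,\max_{c\in\Omega_n}\nu\big(B(c,r)\big),
\]
where $B(c,r)$ is the closed Hamming ball and logarithms are to base $2$. They
asked whether a large value of $\Hf_t$ is enough for key extraction.

It is enough if the extractor may depend on $\nu$ \cite{FRS,WCDJR}, but these
constructions use a full description of $\nu$ and are inefficient; see also
\cite{Fuller}. In applications $\nu$ is not known exactly, so one wants a
\emph{universal} extractor, secure for every member of
\[
\cW(n,r,m):=\{\nu:\ \Hf_r(\nu)\ge m\}.
\]
Against computationally bounded observers, this can be obtained from program
obfuscation \cite{BCKP}. Against unbounded ones it is impossible for certain
values of $m$, even if a small probability of failure is allowed \cite{FRS}.

Let $r=t=\tau n$. The best unconditional guarantee known to us for the whole
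class requires $m>h(\tau)n$, where $h(x):=-x\log x-(1-x)\log(1-x)$. It comes
from publishing enough information to recover $w$ from $w'$ \cite{DORS,Smith}.
Sources with less entropy are said to have ``more errors than entropy''. The
constructions of \cite{CFPRS,PTJS} for low-entropy sources make structural
assumptions on $\nu$, such as high entropy of random subsamples. The amount of
fuzzy min-entropy that a universal extractor really needs has remained unknown.
We compute it here.

\subsection{Main Results}
Throughout the paper $\tau\in(0,1/2)$ is fixed, and
\[
\sigma:=4\tau(1-\tau),\qquad
\mu^*(\tau):=\sigma\Big(1-h\Big(\frac\tau\sigma\Big)\Big).
\]
We first state the threshold when the fuzzy min-entropy is measured at the
radius of correction. Other radii are treated in Section \ref{sec:general}.

\begin{theorem}\label{thm:threshold}
Let $\mu>0$.
\begin{enumerate}
\item If $\mu>\mu^*(\tau)$, there are $c>0$ and, for all large $n$, a
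polynomial-time extractor with key length at least $cn$ which is
$(\tau n,2^{-cn})$-correct and $2^{-cn}$-secure for $\cW(n,\tau n,\mu n)$.
\item If $\mu<\mu^*(\tau)$ and $n$ is large, no extractor with key length at
least $1$ is $(\tau n,1/6)$-correct and $1/6$-secure for $\cW(n,\tau n,\mu n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\tau=0.1$ we have $\mu^*(\tau)\approx0.053$, whereas
$h(\tau)\approx0.469$. As $\tau\to0$,
\[
\mu^*(\tau)\sim(3\log 3-4)\,\tau\approx0.755\,\tau,\qquad
h(\tau)\sim\tau\log(1/\tau).
\]
Thus less than one bit of fuzzy min-entropy per corrected error is enough.
\end{remark}

If the fuzzy min-entropy is measured at a sufficiently large radius, it need not
be proportional to $n$. In this regime we find the best key length.

\begin{theorem}\label{thm:rate}
Let $2\tau(1-\tau)<\rho<1/2$, let $m=m_n\to\infty$ with $m=o(n)$, and set
\[
\theta:=1-\frac{2\tau(1-\tau)}{\rho}.
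\]
\begin{enumerate}
\item For every $\eps>0$ there are $c>0$ and, for all large $n$, a
polynomial-time extractor with key length at least $(\theta-\eps)m$ which is
$(\tau n,2^{-cm})$-correct and $2^{-cm}$-secure for $\cW(n,\rho n,m)$. It looks
at only $O(m)$ bits of each reading.
\item If $\delta_n\to0$, any sequence of extractors which are
$(\tau n,\delta_n)$-correct and $\delta_n$-secure for $\cW(n,\rho n,m)$ has key
length at most $(\theta+o(1))m$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\rho>2\tau(1-\tau)$ can be written $(1-2\tau)^2>1-2\rho$. For
\emph{independent} bits, this is the criterion of T. Holenstein and R. Renner
\cite{HR} for one-way key agreement. Their impossibility result was transferred
to fuzzy extractors in \cite{FRS}, and point (2) of Theorem \ref{thm:threshold}
is that argument with optimized parameters. The new results are the matching
construction, valid for arbitrarily dependent bits, and both parts of Theorem
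\ref{thm:rate}.
\end{remark}

Our extractor exploits the following feature of a source.

\begin{definition}\label{def:profile}
The \textbf{variance} of a source $\nu$ is
$V(\nu):=\frac1n\sum_{i=1}^n\operatorname{Var}(W_i)$, where $W$ has law $\nu$.
Its \textbf{variance profile} is the function
\[
V_\nu(x):=\min\big\{V\big(\nu(\,\cdot\,|E)\big):\ E\subset\Omega_n,\
\nu(E)\ge2^{-x}\big\},\qquad x\ge0.
\]
\end{definition}

Proposition \ref{prop:construction} below extracts about $(1-\sigma/v)m$ bits
from every source with $V_\nu(m)\ge v$, provided $v>\sigma$. Both positive
results are deduced from it.

\subsection{Strategy of Proof and Organization of the paper}
The extractor never recovers $w$. It computes many bits, each of which tells
whether a randomly signed sum of a few random coordinates of $w$ is unusually
large. By the central limit theorem, the uncertainty about such a bit depends
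only on a variance. This variance is at most $\sigma$ for the holder of $w'$.
For the observer it is controlled by the variance profile.

Section \ref{sec:def} contains the definitions and two examples. The negative
results are proved in Section \ref{sec:upper}, and the extractor is built in
Section \ref{sec:construction}. In Section \ref{sec:general} we show that
subcubes have asymptotically the largest fuzzy min-entropy for a given variance,
in the range that we need, and we conclude. The Appendix gathers the tools from
information theory.

\subsection{Further questions}
Our extractor fails with exponentially small probability for each pair $(w,w')$
chosen independently of its coins. We do not know the threshold for extractors
that never fail, nor for larger alphabets. The constants in our construction are
large, and we have not tried to make it practical.

\medbreak\noindent
\textbf{Problem.} \emph{For $\mu^*(\tau)<\mu<1-h(\tau)$, find the largest key
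length per bit of the secret that can be achieved for $\cW(n,\tau n,\mu n)$.}

\section{Fuzzy extractors}\label{sec:def}

\subsection{Definition}
We use the definition of \cite{DORS,FRS} with imperfect correctness. Distances
between laws are in total variation.

\begin{definition}
An \textbf{extractor} on $\Omega_n$ with key length $\kappa$ consists of a
randomized map $\Gen:w\mapsto(K,P)$, with $K\in\{0,1\}^\kappa$ and $P$ in a
finite set, and a map $\Rep:(w',P)\mapsto K'\in\{0,1\}^\kappa$.
\begin{enumerate}
\item It is \textbf{$(t,\delta)$-correct} if, whenever $d(w,w')\le t$ and
$(K,P)=\Gen(w)$, we have $\bbP(\Rep(w',P)\ne K)\le\delta$.
\item It is \textbf{$\delta$-secure} for a family of sources if the following
holds for every $\nu$ in the family. When $W$ has law $\nu$ and
$(K,P)=\Gen(W)$, the law of $(K,P)$ is within $\delta$ of that of $(K^*,P)$,
where $K^*$ is uniform and independent of $P$.
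\end{enumerate}
\end{definition}

Both properties survive if some bits of the key are discarded. In running times,
drawing a uniform element of $\{1,\dots,n\}$ counts as one step.

\subsection{Simple examples}
For $v\ge0$ and $\rho>0$, define the continuous function
\begin{equation}\label{eq:Phi}
\Phi(v,\rho):=
\begin{cases}
v\,\big(1-h(\rho/v)\big)&\text{if }v>2\rho,\\
0&\text{if }v\le2\rho.
\end{cases}
\end{equation}
Thus $\mu^*(\tau)=\Phi(\sigma,\tau)$.

\begin{example}\label{ex:subcube}
Let $\nu$ be uniform on a subcube with $N$ free coordinates. Then $V(\nu)=N/n$.
Since $\sum_{j\le r}\binom Nj\le2^{Nh(r/N)}$ for $r\le N/2$,
\[
\Hf_{\rho n}(\nu)\ge n\,\Phi(N/n,\rho).
\]
\end{example}

\begin{example}\label{ex:far}
Let $\nu\in\cW(n,\rho n,m)$ and $\nu(E)\ge2^{-x}$. As
$\nu(\,\cdot\,|E)\le2^x\nu$, we have
\begin{equation}\label{eq:conditioning}
\nu(\,\cdot\,|E)\in\cW(n,\rho n,m-x).
\end{equation}
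Two independent samples $W,W'$ of this law therefore satisfy $d(W,W')>\rho n$
with probability at least $1-2^{x-m}$. Its variance equals $2\,\E\,d(W,W')/n$.
Hence
\[
V_\nu(x)\ge2\rho\,(1-2^{x-m}).
\]
\end{example}

\section{Upper bounds on the key length}\label{sec:upper}

This section is devoted to the following statement.

\begin{prop}\label{prop:upper}
Let $0<\rho<1/2$.
\begin{enumerate}
\item If $0<\mu<\Phi(\sigma,\rho)$ and $n$ is large, no extractor with key
length at least $1$ is $(\tau n,1/6)$-correct and $1/6$-secure for
$\cW(n,\rho n,\mu n)$.
\item Let $2\rho>\sigma$, $m\to\infty$, $m=o(n)$ and $\delta\to0$. Extractors
which are $(\tau n,\delta)$-correct and $\delta$-secure for $\cW(n,\rho n,m)$
have key length $\kappa\le\big(1-\frac{\sigma}{2\rho}+o(1)\big)m$.
\end{enumerate}
\end{prop}

\subsection{Noise and erasures}
Let $X$ be uniform on $\Omega_N$, and let $A,K,P$ be finitely valued variables
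jointly distributed with $X$. Using fresh randomness, we form two observations
of $X$.
\begin{itemize}
\item $Y_p$ is obtained by flipping each coordinate independently with
probability $p$.
\item $Z_e:=(S,X_{S^c})$, where the erased set $S$ contains each coordinate
independently with probability $e$.
\end{itemize}
Set $\varphi_A(e):=\MI(A;X\,|\,Z_e)$. The next lemma is classical. See
\cite{AG,HR,Nair} for the first point. The second is a form of Han's concavity
of average entropies \cite{Han}.

\begin{lemma}\label{lem:erasure}
\mbox{}
\begin{enumerate}
\item For $0<p<1/2$, $\Ent(K\,|\,P,Z_{4p(1-p)})\le\Ent(K\,|\,P,Y_p)$.
\item $\varphi_A$ is non-decreasing and concave on $[0,1]$, and
$\varphi_A(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y(x):=p+(1-2p)x$ and $g(x):=h(y(x))-(1-2p)^2h(x)$. Since $y=y(x)$ is at
least as close to $1/2$ as $x$,
\[
g''(x)=\frac{(1-2p)^2}{\ln2}\Big(\frac1{x(1-x)}-\frac1{y(1-y)}\Big)\ge0 .
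\]
Consider a single bit $\xi$, having any joint law with $K$. By Jensen's
inequality for $g$, its noisy version has mutual information at most
$(1-2p)^2\MI(K;\xi)$ with $K$. This is exactly the mutual information carried by
its erased version, since $1-4p(1-p)=(1-2p)^2$. Apply this to $X_i$,
conditionally on $P$ and on the observations of the other coordinates. Replacing
the noisy observations by erased ones, one at a time, gives (1).

Next, $\varphi_A(e)=\E f(S)$, where
$f(S):=|S|-\Ent(X\,|\,A)+\Ent(X_{S^c}\,|\,A)$. The set function $f$ is
non-decreasing, submodular, and zero at $\emptyset$. Now $\varphi_A'$ is a sum
of expected first differences of $f$, and $\varphi_A''$ is a sum of expected
mixed second differences. This gives (2).
\end{proof}

\subsection{No key below the threshold}
We prove point (1) of Proposition \ref{prop:upper}. Suppose that such an
extractor exists, and keep one bit of its key. Choose $p\in(0,\tau)$ such that
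$e:=4p(1-p)$ satisfies $\Phi(e,\rho)>\mu$. Let $X$ be uniform on $\Omega_n$ and
$(K,P):=\Gen(X)$.

With probability $1-o(1)$ we have $d(X,Y_p)\le\tau n$. Correctness and Fano's
inequality yield
\[
\Ent(K\,|\,P,Y_p)\le h(1/6)+o(1)\le0.651+o(1).
\]
Given $Z_e$, the vector $X$ is uniform on a subcube of dimension $|S|$. By
Example \ref{ex:subcube}, this source lies in $\cW(n,\rho n,\mu n)$ with
probability $1-o(1)$. Security and the bound $h(x)\ge1-2|x-\frac12|$ give
$\Ent(K\,|\,P,Z_e)\ge\frac23-o(1)$. For large $n$ this contradicts Lemma
\ref{lem:erasure}. \qed

\subsection{Sparse sources and the optimal rate}
We prove point (2) of Proposition \ref{prop:upper}. If it fails, then, passing
to a subsequence and shortening the keys, we may assume that $\kappa\le m$ and
$\liminf\kappa/m>1-\frac\sigma{2\rho}$. Fix $p,\rho',e$ with
\[
0<p<\tau,\qquad \rho<\rho'<e/2<1/2 .
\]
Set $e_0:=4p(1-p)<e$, $a:=\Phi(e,\rho')/2>0$, $\gamma:=(1-\rho/\rho')/2$, and
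\[
N:=\lceil3m/a\rceil,\qquad L:=\lceil4/a\rceil,\qquad
M:=\lceil L\,2^m/\gamma\rceil .
\]
For large $n$ we have $M\le2^{aN/2}$.

\medbreak\noindent
\emph{Step 1: reduction to dimension $N$.} Let $b:=\lfloor n/N\rfloor$, so that
$bN/n\to1$. Let $\iota(x)\in\Omega_n$ consist of $b$ copies of $x\in\Omega_N$,
followed by ones. Composing with $\iota$ gives a $(\tau N,\delta)$-correct
extractor on $\Omega_N$, which we still call $(\Gen,\Rep)$.

Let $c\in\Omega_n$ have first blocks $c^1,\dots,c^b\in\Omega_N$. If
$d(\iota(x),c)\le\rho n$, then at most $\rho n/(\rho'N)\le(1-\gamma)b$ of these
blocks are at distance more than $\rho'N$ from $x$. Therefore
\[
\gamma\,\mathbf 1\{\iota(x)\in B(c,\rho n)\}\le
\frac1b\sum_{i=1}^b\mathbf 1\{x\in B(c^i,\rho'N)\}.
\]
So the new extractor is $\delta$-secure for every source on $\Omega_N$ that
gives mass at most $\gamma2^{-m}$ to each ball of radius $\rho'N$.

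\medbreak\noindent
\emph{Step 2: a random source.} We use the empirical measure of a random sample,
which is sparse although its average is uniform; measures of this kind appear,
for another extremal problem, in \cite{BZ}. Draw $Z$ with the law of $Z_e$.
Given $Z$, let $C=(C_1,\dots,C_M)$ be independent uniform points of the subcube
that $Z$ specifies. Let $J$ be an independent uniform index, $X:=C_J$, and
$A:=(K,P):=\Gen(X)$. Then $X$ is uniform and $(X,A,Z)$ has the law of
$(X,A,Z_e)$. Given $(Z,C)$, the law of $X$ is the empirical measure of $C$.

With probability $1-o(1)$, the subcube has $\Hf_{\rho'N}\ge aN$, by Example
\ref{ex:subcube}. In that case, the probability that some ball of radius
$\rho'N$ contains $C_j$ for $L$ different indices $j$ is at most
\[
2^N\big(M2^{-aN}\big)^L\le2^{-N}.
\]
Since $L/M\le\gamma2^{-m}$, Step 1 shows that
\begin{equation}\label{eq:secure}
(K,P,Z,C)\text{ is within $o(1)$ of }(K^*,P,Z,C),
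\end{equation}
where $K^*$ is uniform and independent of $(P,Z,C)$.

\medbreak\noindent
\emph{Step 3: the helper string carries little information.} We claim that
\begin{equation}\label{eq:helper}
\varphi_P(e)\le m-\kappa+o(m).
\end{equation}
For $x$ in the subcube, let
$\Lambda(x):=\bbP(X=x\,|\,Z,P)/\bbP(X=x\,|\,Z)\le2^N$. Then
$\varphi_P(e)=\E\log\Lambda(X)$. Given $(Z,J,P)$, each $C_j$ with $j\ne J$ is
still uniform on the subcube, so $\Lambda(C_j)$ has mean $1$. Put
$\lambda:=M2^{-\kappa+\sqrt m}\ge1$ and
\[
\mathcal K:=\{\Rep(C_j,P):\ \Lambda(C_j)>\lambda\}.
\]
This set is a function of $(P,Z,C)$, and
$\E|\mathcal K|\le1+M/\lambda=o(2^\kappa)$ by Markov's inequality. Hence
$\bbP(K\in\mathcal K)=o(1)$ by \eqref{eq:secure}. By correctness,
\[
\bbP(\Lambda(X)>\lambda)\le\bbP(K\in\mathcal K)+\delta=o(1).
\]
Thus $\varphi_P(e)\le\log\lambda+o(N)$, which is \eqref{eq:helper}.

\medbreak\noindent
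\emph{Step 4: concavity.} For every $u\in[0,1]$,
\[
\varphi_A(u)-\varphi_P(u)=\Ent(K\,|\,P,Z_u)-\Ent(K\,|\,P,X).
\]
By correctness and \eqref{eq:fano}, both $\Ent(K\,|\,P,X)$ and
$\Ent(K\,|\,P,Y_p)$ are $o(m)$. Lemma \ref{lem:erasure} then gives
\[
\varphi_A(e_0)\le\varphi_P(e_0)+o(m)\le\varphi_P(e)+o(m).
\]
By \eqref{eq:secure} and \eqref{eq:nearuniform},
$\varphi_A(e)\ge\varphi_P(e)+\kappa-o(m)$. Finally, concavity gives
$\varphi_A(e_0)\ge s\,\varphi_A(e)$ with $s:=e_0/e<1$. Combining these three
inequalities with \eqref{eq:helper},
\[
s\kappa\le(1-s)\varphi_P(e)+o(m)\le(1-s)(m-\kappa)+o(m),
\]
that is, $\kappa\le(1-s)m+o(m)$. As $p\uparrow\tau$ and $e\downarrow2\rho$, we
have $s\to\frac\sigma{2\rho}$. This contradicts our assumption on $\kappa$. \qed

\section{Random Construction of a universal extractor}\label{sec:construction}

Here is the central result of the paper.

\begin{prop}\label{prop:construction}
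Let $\sigma<v\le1$ and $\eps>0$. There are $c,m_0>0$ such that, for all $n$ and
all $m\ge m_0$, there is an extractor on $\Omega_n$ with key length at least
$(1-\sigma/v-\eps)m$ which is $(\tau n,2^{-cm})$-correct and $2^{-cm}$-secure
for $\{\nu:V_\nu(m)\ge v\}$. It looks at $O(m)$ bits of each reading and runs in
time polynomial in $m$ and $\log n$.
\end{prop}

\subsection{Random threshold bits}
The construction depends on an integer $k$ and a real number $T>0$, both
independent of $n$ and $m$. A \emph{seed} $G$ consists of uniform indices
$i_1,\dots,i_k\in\{1,\dots,n\}$ and uniform signs $\xi_1,\dots,\xi_k$, all
independent. For $w\in\Omega_n$ and $y\in\Omega_k$, put
\[
G(w):=(\xi_aw_{i_a})_{a\le k}\in\Omega_k,\qquad
F(y):=\mathbf 1\{y_1+\dots+y_k\ge T\sqrt k\}.
\]
The key will be distilled from the bits $F(G(w))$, for many independent seeds.
Sampling coordinates before extracting is a familiar device
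\cite{Vadhan,CFPRS}. So is the use of rare events to agree on random bits with
little communication, when the source is known \cite{GR,LCV}.

\subsection{The Gaussian limit}
Let $Q(x)$ be the probability that a standard Gaussian variable exceeds $x$. For
$u\in(0,1]$, let $\Gamma,\Gamma'$ be jointly Gaussian standard variables with
correlation $\sqrt{1-u}$, and set
\[
\Psi_T(u):=\Ent\big(\mathbf 1\{\Gamma\ge T\}\,\big|\,\Gamma'\big)
=\E\,h\big(Q(R)\big),\qquad R:=\frac{T-\sqrt{1-u}\,\Gamma'}{\sqrt u}.
\]
The function $\Psi_T$ is positive and continuous. It is non-decreasing, because
increasing $u$ amounts to adding independent noise to $\Gamma'$.

\begin{lemma}\label{lem:linear}
For $u,v\in(0,1]$, we have $\Psi_T(u)/\Psi_T(v)\to u/v$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We have $0\le-(1-q)\ln(1-q)\le q$ on $[0,1]$, and
$Q(R)=\bbP(\Gamma\ge T\,|\,\Gamma')$. Hence
\[
\Psi_T(u)\ln2=Q(T)\,\Big(\E\big[-\ln Q(R)\,\big|\,\Gamma\ge T\big]+O(1)\Big).
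\]
Write $\Gamma'=\sqrt{1-u}\,\Gamma+\sqrt u\,\Gamma''$, with $\Gamma''$ standard
and independent of $\Gamma$. Then
\[
R=\sqrt u\,T-\frac{1-u}{\sqrt u}\,(\Gamma-T)-\sqrt{1-u}\,\Gamma''.
\]
Conditionally on $\Gamma\ge T$, the last two terms are bounded in $L^2$,
uniformly in $T>0$. Moreover $-\ln Q(x)=x_+^2/2+O(1+|x|)$ on $\mathbb R$.
Therefore $\Psi_T(u)\ln2=Q(T)\big(uT^2/2+O(T)\big)$ for fixed $u$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $M_1,\dots,M_k$ be i.i.d. symmetric variables in $[-1,1]$, and
$u:=1-\E M_1^2$. Given $M=(M_a)$, let $Y_1,\dots,Y_k$ be independent signs with
means $M_1,\dots,M_k$. For fixed $T$ and $u_0>0$,
\[
\Ent(F(Y)\,|\,M)-\Psi_T(u)\to0\qquad\text{as }k\to\infty,
\]
uniformly over the laws of $M_1$ with $u\ge u_0$.
\end{lemma}

\begin{proof}
By compactness and continuity of $\Psi_T$, it is enough to treat a sequence of
laws whose parameters converge to some $u\ge u_0$. Then
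$s_k^2:=\frac1k\sum_a(1-M_a^2)$ tends to $u$ in probability, and
$\Sigma_k:=k^{-1/2}\sum_aM_a$ tends in law to $\sqrt{1-u}\,\Gamma'$ by
Lindeberg's theorem. Since $\E(|Y_a-M_a|^3\,|\,M)\le2(1-M_a^2)$, the
Berry--Esseen theorem, applied conditionally on $M$, gives
\[
\bbP(F(Y)=1\,|\,M)=Q\Big(\frac{T-\Sigma_k}{s_k}\Big)
+O\Big(\frac1{s_k\sqrt k}\Big)\qquad\text{on }\{s_k>0\}.
\]
So this conditional probability tends in law to $Q(R)$. We conclude since $h$ is
bounded and continuous.
\end{proof}

\subsection{Entropy of one bit}
We now compare the holder of a close reading with an observer who knows only the
source.

\begin{lemma}\label{lem:onebit}
Let $\sigma<v\le1$ and $\eps>0$. There are $T,k,b$ and $\alpha\in(0,1]$,
$\beta>0$, with $\beta/\alpha\le\sigma/v+\eps$, such that for all $n$:
\begin{enumerate}
\item if $d(w,w')\le\tau n$, then $\Ent\big(F(G(w))\,\big|\,G(w')\big)\le\beta$;
\item if $W$ has law $\nu$, is independent of $G$, and $V_\nu(b)\ge v$, then
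$\Ent\big(F(G(W))\,\big|\,G\big)\ge\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear} we can choose $T$, and then $\zeta>0$, such that
\[
\beta:=\Psi_T(\sigma)+\zeta,\qquad\alpha:=\Psi_T(v)-2\zeta>0
\]
satisfy $\beta/\alpha\le\sigma/v+\eps$. Choose $k$ such that the error in Lemma
\ref{lem:clt}, with $u_0=\sigma$, is at most $\zeta$.

The vector $G(w')$ is uniform, and $G(w)$ is obtained from it by independent
flips of probability $d(w,w')/n\le\tau$. Adding noise to $G(w')$ can only
increase the conditional entropy, so we may suppose that this probability is
$\tau$. Lemma \ref{lem:clt} applies with $M=(1-2\tau)G(w')$ and $u=\sigma$. This
proves (1).

For (2), we make the sampled coordinates nearly independent by the pinning
argument of \cite{Montanari,RT}. Let $i'_1,i'_2,\dots$ be further independent
uniform indices, and set
\[
\Pi_j:=(i'_l,W_{i'_l})_{l\le j},\qquad
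e_j:=\Ent\big(W_{i'_{j+1}}\,\big|\,i'_{j+1},\Pi_j\big),\qquad j\ge0 .
\]
The sequence $(e_j)$ is non-increasing and lies in $[0,1]$. Fix an integer
$J\ge4k^2$. As $\sum_{j<J}(e_j-e_{j+k})\le k$, there is $j<J$ with
$e_j-e_{j+k}\le k/J$. Write $\Pi:=\Pi_j$.

Compare the law of $G(W)$ given $(G,\Pi)$ with the product of its $k$ marginals.
By the chain rule, the expected relative entropy of the first with respect to
the second is
\[
k\,e_j-(e_j+e_{j+1}+\dots+e_{j+k-1})\le k^2/J .
\]
By Pinsker's inequality, their expected distance is at most $k/\sqrt J$. By
\eqref{eq:modulus}, replacing the first law by the second changes
$\Ent(F(G(W))\,|\,G,\Pi)$ by at most $h(k/\sqrt J)$.

Given $\Pi$, the law of $W$ is $\nu(\,\cdot\,|E_\Pi)$, where $E_\Pi$ is the
subcube specified by $\Pi$. Let $z\in[-1,1]^n$ be its mean. The marginals above
have means $M_a=\xi_az_{i_a}$. Given $\Pi$, these are i.i.d. and symmetric, with
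\[
1-\E(M_1^2\,|\,\Pi)=V\big(\nu(\,\cdot\,|E_\Pi)\big).
\]
For fixed pinned indices there are at most $2^J$ possible subcubes. So
$\nu(E_\Pi)\ge2^{-2J}$ with probability at least $1-2^{-J}$. Set $b:=2J$. On
this event the last variance is at least $v$. Lemma \ref{lem:clt} and the
monotonicity of $\Psi_T$ now give
\[
\begin{split}
\Ent(F(G(W))\,|\,G)&\ge\Ent(F(G(W))\,|\,G,\Pi)\\
&\ge(1-2^{-J})(\Psi_T(v)-\zeta)-h(k/\sqrt J).
\end{split}
\]
This is at least $\alpha$ if $J$ is large enough, independently of $n$ and
$\nu$.
\end{proof}

\subsection{Min-entropy of many bits}
Keep the constants of Lemma \ref{lem:onebit}, with $\eps<1$. Let $W$ have law
$\nu$, let $G_1,\dots,G_\ell$ be seeds independent of each other and of $W$, and
put
\[
U_j:=F(G_j(W)),\qquad
E_j:=\{w:\ F(G_l(w))=U_l\text{ for all }l\le j\}.
\]
Thus $\nu(E_\ell)$ is the probability, given the seeds, of the observed value of
$U:=(U_1,\dots,U_\ell)$.

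\begin{lemma}\label{lem:many}
If $V_\nu(m)\ge v$ and $y:=(1-\eps)\alpha\ell\le m-b$, then
\[
\bbP\big(\nu(E_\ell)\ge2^{-y}\big)\le\exp(-\eps^2\alpha^2\ell/6).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ be generated by $(G_l,U_l)_{l\le j}$. Given $\mathcal F_j$,
the law of $W$ is $\nu_j:=\nu(\,\cdot\,|E_j)$. Set $S_j:=-\log\nu(E_j)$, with
$S_0=0$, and
\[
\Delta_j:=S_{j+1}-S_j=-\log\nu_j(E_{j+1})\ge0 .
\]
If $S_j\le y$, then $\nu_j(E)\ge2^{-b}$ implies $\nu(E\cap E_j)\ge2^{-m}$, so
that $V_{\nu_j}(b)\ge v$. By Lemma \ref{lem:onebit},
$\E(\Delta_j\,|\,\mathcal F_j)\ge\alpha$ on $\{S_j\le y\}$. As $U_{j+1}$ is
binary,
\[
\E(\Delta_j^2\,|\,\mathcal F_j)\le2\max_{0<q\le1}q\log^2q\le3 .
\]
Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get, for $\lambda>0$,
\[
\E\big(e^{-\lambda\Delta_j}\,\big|\,\mathcal F_j\big)\le
e^{-\lambda\alpha+3\lambda^2/2}\qquad\text{on }\{S_j\le y\}.
\]
Since $(S_j)$ is non-decreasing, induction on $j$ bounds
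$\E(e^{-\lambda S_j}\mathbf 1\{S_j\le y\})$ by the $j$th power of the right-hand
side. Therefore
\[
\bbP(S_\ell\le y)\le\exp\big(\lambda y-\lambda\alpha\ell+3\lambda^2\ell/2\big),
\]
and we take $\lambda=\eps\alpha/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
It suffices to obtain key length $(1-\sigma/v-5\eps)m$ for small $\eps$. Take
the constants of Lemma \ref{lem:onebit}, and set
\[
\ell:=\lfloor m/\alpha\rfloor,\qquad
\kappa:=\lfloor(1-\sigma/v-4\eps)m\rfloor .
\]
Let $\mathsf D$ be the random linear map of Lemma \ref{lem:SW}, for the alphabet
$\Omega_k$, the rate $\beta$ and the excess $\eps\alpha$. Its output length is
\[
L\le(\beta+\eps\alpha)\ell\le(\sigma/v+2\eps)m .
\]
On input $w$, the algorithm $\Gen$ draws independently the seeds
$G_1,\dots,G_\ell$, the map $\mathsf D$, and a uniform $\kappa\times\ell$ matrix
$\mathsf A$ over $\mathbb F_2$. It computes $U:=(F(G_j(w)))_{j\le\ell}$ and
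outputs
\[
K:=\mathsf AU,\qquad P:=(G_1,\dots,G_\ell,\mathsf D,\mathsf A,\mathsf DU).
\]
The algorithm $\Rep$ decodes $U$ from $\mathsf DU$ and $(G_j(w'))_{j\le\ell}$,
and applies $\mathsf A$. Each algorithm looks at no more than $k\ell$ bits of
its reading, and the running time is as stated.

Fix $w,w'$ with $d(w,w')\le\tau n$. The pairs $(U_j,G_j(w'))$ are i.i.d., and
$\Ent(U_j\,|\,G_j(w'))\le\beta$ by Lemma \ref{lem:onebit}. By Lemma
\ref{lem:SW}, the probability of failure is exponentially small in $m$.

Now let $V_\nu(m)\ge v$. For $m\ge b/\eps$, the number $y=(1-\eps)\alpha\ell$
satisfies $(1-\eps)m-1\le y\le m-b$. In particular $\kappa+L-y\le1-\eps m$.
Apply Lemma \ref{lem:many}, and then Lemma \ref{lem:hash} with
$R=(G_1,\dots,G_\ell,\mathsf D)$ and $D=\mathsf DU$. The distance between
$(K,P)$ and $(K^*,P)$ is at most
\[
\exp(-\eps^2\alpha^2\ell/6)+2^{(1-\eps m)/2}.\qedhere
\]
\end{proof}

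\section{Results for Arbitrary Radii}\label{sec:general}

Theorem \ref{thm:threshold} is the case $\rho=\tau$ of the following statement.
Recall the function $\Phi$ from \eqref{eq:Phi}.

\begin{theorem}\label{thm:general}
Let $\tau\le\rho<1/2$ and $\mu>0$.
\begin{enumerate}
\item If $\mu>\Phi(\sigma,\rho)$, there are $c>0$ and, for all large $n$, a
polynomial-time extractor with key length at least $cn$ which is
$(\tau n,2^{-cn})$-correct and $2^{-cn}$-secure for $\cW(n,\rho n,\mu n)$.
\item If $\mu<\Phi(\sigma,\rho)$ and $n$ is large, no extractor with key length
at least $1$ is $(\tau n,1/6)$-correct and $1/6$-secure for
$\cW(n,\rho n,\mu n)$.
\end{enumerate}
\end{theorem}

The missing ingredient is the extremality of the subcubes of Example
\ref{ex:subcube}.

\begin{prop}\label{prop:cover}
Let $0<\rho<1/2$, $0<v<4\rho$ and $\eps>0$. For all large $n$, every source with
$V(\nu)\le v$ satisfies $\Hf_{\rho n}(\nu)\le(\Phi(v,\rho)+\eps)n$.
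\end{prop}

We begin with a one-dimensional inequality.

\begin{lemma}\label{lem:scalar}
Let $0<v\le4\rho$, and let $p$ be a random variable in $[0,1/2]$ with
$4\,\E[p(1-p)]\le v$. There is $D\in(0,1/2]$ such that
\[
\E(p\wedge D)\le\rho,\qquad\E\big(h(p)-h(D)\big)_+\le\Phi(v,\rho).
\]
\end{lemma}

\begin{proof}
If $\E p\le\rho$, take $D=1/2$. Otherwise $v\ge2\,\E p>2\rho$, and we choose
$D\in(0,1/2)$ with $\E(p\wedge D)=\rho$.

Define $\eta$ on $[0,1/4]$ by $\eta(x(1-x))=h(x)$. For $u=x(1-x)$ with
$0<x<1/2$,
\[
\eta'(u)\ln2=\frac{\ln((1-x)/x)}{1-2x}=\int_0^\infty\frac{dz}{z^2+z+u}.
\]
So $\eta$ is increasing and concave, and
$-\eta''(u)\ln2\le\int_0^\infty(z+u)^{-2}dz=1/u$. The function $\eta-u\eta'$
tends to $0$ at $0$ and has derivative $-u\eta''$. Hence
\begin{equation}\label{eq:eta}
\eta(u)-u\eta'(u)\le u/\ln2 .
\end{equation}

Set $s:=\rho/D$ and $q:=\E[p;\,p\le D]/D$, so that $\bbP(p>D)+q=s$. Set also
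$\lambda:=v/(4\rho)\le1$. As $\E[p(1-p);\,p\le D]\ge qD(1-D)$, the weighted
average
\[
\bar u:=\frac{\E[p(1-p);\,p>D]+qD(1-D)}{s}
\]
is at most $v/(4s)=\lambda D$. It is also at most $1/4$. By Jensen's inequality,
\[
\begin{split}
\E\big(h(p)-h(D)\big)_+&=\E[h(p);\,p>D]+q\,h(D)-s\,h(D)\\
&\le s\big(\eta(\bar u)-h(D)\big)\le\rho f(D),
\end{split}
\]
where $f(x):=\big(\eta(\lambda x\wedge\tfrac14)-h(x)\big)/x$.

Let $x^*:=1/(4\lambda)=\rho/v<1/2$. On $[x^*,1/2]$, the function
$f(x)=(1-h(x))/x$ decreases. On $(0,x^*)$, the identity
$h(x)-xh'(x)=-\log(1-x)$ and \eqref{eq:eta} give
\[
x^2f'(x)\ge-\log(1-x)-\lambda x/\ln2\ge0 .
\]
Therefore $\rho f(D)\le\rho f(x^*)=\Phi(v,\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Choose $v'\in(v,4\rho)$ with $\Phi(v',\rho)\le\Phi(v,\rho)+\eps/2$, and an
integer $L$ with $v+L^{-2}<v'$. Let $W$ have law $\nu$, and let $z_i$ be a
multiple of $1/L$ nearest to $\E W_i$. For the Euclidean norm,
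$\E\|W-z\|^2\le(v+L^{-2})n$. By Markov's inequality,
\[
\nu\{w:\ \|w-z\|^2\le v'n\}\ge\gamma:=1-(v+L^{-2})/v'>0 .
\]

Divide the coordinates into at most $2L+1$ groups according to the value of
$z_i$. Divide $\Omega_n$ into classes according to the number of ones in each
group. The quantity $\|w-z\|^2$ is constant on each class. Hence it is at most
$v'n$ on some class $\mathcal T$ with
\[
\nu(\mathcal T)\ge\gamma\,(n+1)^{-2L-1}.
\]
Let $n_j$ be the size of the $j$th group, and let $p_j\le1/2$ be the frequency
of the rarer sign in that group, for $w\in\mathcal T$. A sum of squared
deviations from a constant is smallest when the constant is the mean, so
\[
\sum_j4n_jp_j(1-p_j)\le\|w-z\|^2\le v'n .
\]

Apply Lemma \ref{lem:scalar}, with $v'$, to the variable equal to $p_j$ with
probability $n_j/n$. With the resulting $D$, apply Lemma \ref{lem:type} in each
group, with $\eps/4$, and take products of the coverings. Then $\mathcal T$ is
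covered by $O\big(2^{(\Phi(v',\rho)+\eps/4)n}\big)$ balls of radius
$\sum_jn_j(p_j\wedge D)\le\rho n$. For large $n$, one of these balls has mass at
least $2^{-(\Phi(v,\rho)+\eps)n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Point (2) is contained in Proposition \ref{prop:upper}. For point (1), note that
$\sigma<1$ and $\sigma<4\tau\le4\rho$. By continuity there are $v$ and $x>0$
with
\[
\sigma<v<\min\{1,4\rho\},\qquad\Phi(v,\rho)+2x<\mu .
\]
Let $\nu\in\cW(n,\rho n,\mu n)$ and $\nu(E)\ge2^{-xn}$. By
\eqref{eq:conditioning},
$\Hf_{\rho n}(\nu(\,\cdot\,|E))>(\Phi(v,\rho)+x)n$. For large $n$, Proposition
\ref{prop:cover} forces $V(\nu(\,\cdot\,|E))>v$. Thus $V_\nu(xn)\ge v$, and
Proposition \ref{prop:construction} applies with $m=xn$ and any
$\eps<1-\sigma/v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We have $\theta=1-\frac\sigma{2\rho}$, so point (2) is contained in Proposition
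\ref{prop:upper}. For point (1), choose $v\in(\sigma,2\rho)$ with
$1-\sigma/v\ge\theta-\eps/3$, and a constant $m_1$ with
$2\rho(1-2^{-m_1})\ge v$. By Example \ref{ex:far}, every $\nu\in\cW(n,\rho n,m)$
satisfies $V_\nu(m-m_1)\ge v$. Now apply Proposition \ref{prop:construction}
with $m-m_1$ and $\eps/3$.
\end{proof}

\appendix

\section{Entropy and coding}

The material below is standard; a general reference is \cite{CK}.

\subsection{Entropy}
We write $\Ent$ for Shannon entropy and $\MI$ for mutual information. If
$K\in\{0,1\}^\kappa$ can be guessed from $R$ with error probability at most
$\delta\le1/2$, Fano's inequality states that
\begin{equation}\label{eq:fano}
\Ent(K\,|\,R)\le h(\delta)+\delta\log(2^\kappa-1).
\end{equation}
Suppose instead that $(K,R)$ is within $\delta\le 1/2$ of $(K^*,R)$, with $K^*$
uniform and independent of $R$. Coupling $K$ and $K^*$ given $R$, and using
\eqref{eq:fano}, we obtain
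\begin{equation}\label{eq:nearuniform}
\Ent(K\,|\,R)\ge\kappa-\Ent(K^*\,|\,K)\ge(1-\delta)\kappa-1 .
\end{equation}
Finally, $|h(x)-h(y)|\le h(|x-y|\wedge\frac12)$. By concavity, random variables
$q,q'\in[0,1]$ with $\E|q-q'|\le\delta\le1/2$ satisfy
\begin{equation}\label{eq:modulus}
|\E\,h(q)-\E\,h(q')|\le h(\delta).
\end{equation}

\subsection{Covering, hashing and decoding}
The first lemma is the binary case of the type covering lemma
\cite[Lemma 9.1]{CK}. The constant takes care of small lengths, and one ball
suffices when $p\le D$.

\begin{lemma}\label{lem:type}
For every $\eps>0$ there is $C$ such that, for all $N$ and all $p,D\in[0,1/2]$,
the words of $\Omega_N$ in which a given sign occurs $pN$ times can be covered
by at most $C\,2^{N((h(p)-h(D))_++\eps)}$ balls of radius $N(p\wedge D)$.
\end{lemma}

The second is a form of the leftover hash lemma \cite{HILL,DORS}.

\begin{lemma}\label{lem:hash}
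Let $U\in\mathbb F_2^\ell$, $D\in\mathbb F_2^L$ and $R$ be finitely valued
random variables. Suppose that, except with probability $\delta$, the value
$(u,r)$ of $(U,R)$ satisfies $\bbP(U=u\,|\,R=r)\le2^{-y}$. Let $\mathsf A$ be an
independent uniform $\kappa\times\ell$ matrix over $\mathbb F_2$. Then
$(\mathsf AU,\mathsf A,R,D)$ is within $\delta+2^{(\kappa+L-y)/2}$ of
$(K^*,\mathsf A,R,D)$, with $K^*$ uniform and independent of the rest.
\end{lemma}

\begin{proof}
The exceptional event contributes at most $\delta$. Let $\pi_{r,s}(u)$ be the
probability that it does not occur and that $(U,R,D)=(u,r,s)$. Let $p_{r,s}$ be
the total mass of $\pi_{r,s}$. Two distinct vectors have the same image under
$\mathsf A$ with probability $2^{-\kappa}$. By the Cauchy--Schwarz inequality,
the expected $\ell^1$ distance between the image of $\pi_{r,s}$ and the uniform
measure of the same mass is at most
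\[
\Big(2^\kappa\sum_u\pi_{r,s}(u)^2\Big)^{1/2}\le
\big(2^{\kappa-y}\,p_{r,s}\,\bbP(R=r)\big)^{1/2}.
\]
Sum over $(r,s)$ and apply the Cauchy--Schwarz inequality again.
\end{proof}

The third is an efficient version of universal Slepian--Wolf coding
\cite{Csiszar}.

\begin{lemma}\label{lem:SW}
Fix a finite alphabet $\mathcal Y$, a rate $\beta>0$ and an excess $\eps>0$.
There are $c>0$ and, for all large $\ell$, a random linear map
$\mathsf D:\mathbb F_2^\ell\to\mathbb F_2^L$, with $L\le(\beta+\eps)\ell$, and a
decoder with the following property. If
$(U_j,Y_j)\in\mathbb F_2\times\mathcal Y$, $j\le\ell$, are i.i.d., independent
of $\mathsf D$, and $\Ent(U_1\,|\,Y_1)\le\beta$, then the decoder recovers $U$
from $(\mathsf D,\mathsf DU,Y)$ with probability at least $1-2^{-c\ell}$.
Sampling $\mathsf D$ and decoding take time polynomial in $\ell$.
\end{lemma}

\begin{proof}
Concatenated codes \cite{Forney} provide $\gamma>0$ and, for all large $\ell$, a
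binary linear code of length $\ell$ with at most $\eps\ell/4$ parity checks,
which can be constructed, and decoded from $\gamma\ell$ errors, in polynomial
time.

Cut $U$ into blocks of a large constant length $N$. The vector $\mathsf DU$
consists of three parts: the syndrome of $U$ for this code; the last incomplete
block, if any; and the image of each complete block under its own independent
uniform matrix with $\lceil(\beta+\eps/2)N\rceil$ rows. Its length is at most
$(\beta+\eps)\ell$ if $N$, and then $\ell$, are large.

For each block, the decoder lists the words whose empirical conditional entropy,
given the corresponding block of $Y$, is at most $\beta+\eps/4$. There are at
most $(N+1)^{|\mathcal Y|}2^{(\beta+\eps/4)N}$ of them. It selects one with the
right image, if there is one. By Chebyshev's inequality and the uniform
continuity of conditional entropy, the true block is on the list with
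probability tending to $1$ as $N\to\infty$, uniformly in the law of $(U_1,Y_1)$.
Another word on the list has the same image with probability at most
$(N+1)^{|\mathcal Y|}2^{-\eps N/4}$.

For large $N$, each block is therefore wrong with probability at most
$\gamma/2$, independently of the others. By Hoeffding's inequality, at most
$\gamma\ell$ bits are wrong, except with probability exponentially small in
$\ell$. These errors are corrected using the syndrome.
\end{proof}

\end{document}
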